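\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\IG}{\mathrm{IG}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\pl}{{\oplus}}
\newcommand{\ze}{{\odot}}
\newcommand{\mi}{{\ominus}}
\newcommand{\oa}{\mathsf{a}}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\oH}{\mathsf{H}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\oU}{\mathsf{U}}
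\newcommand{\oR}{\mathsf{R}}
\newcommand{\oL}{\mathsf{L}}

\begin{document}

\title{Quantum Pieri and Giambelli formulas\\ for all odd symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove closed quantum Pieri rules for every odd symplectic Grassmannian $\IG(m,2n+1)$. They hold equivariantly, for all Chern classes of both tautological bundles, and they involve no cancellation. We deduce a quantum Giambelli formula, and we show that multiplication by one special class carries the Schubert basis to its Poincar\'e dual. We also obtain a criterion for the semisimplicity of the small quantum cohomology, which we verify when $m\leq4$, when $m=n$, and when $n\geq m^5/15$.
\end{abstract}

\section*{Introduction}

Quantum Schubert calculus on a Grassmannian rests on two formulas. The Pieri rule multiplies a Schubert class by a generator of the ring, and the Giambelli formula writes a Schubert class in terms of the generators. For symplectic Grassmannians both were found by Buch, Kresch and Tamvakis \cite{BKT1,BKT2}, the generators being the Chern classes of the quotient bundle $\cQ$. For the Chern classes of the tautological subbundle $\cS$, the classical Pieri rule is due to Pragacz and Ratajski \cite{PR} and the quantum one to Leung and Li \cite{LL}.

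Less is known about Mihai's odd symplectic Grassmannians $\IG(m,2n+1)$ \cite{Mi}, which are not homogeneous. Pech proved a quantum Pieri rule for $m=2$ \cite[Thm.~1]{P1}, and studied degree one invariants for general $m$ in \cite{P2}. Mihalcea and Shifler \cite{MS} computed the equivariant quantum product with the divisor class for all $m$, which determines the other products by a recursive algorithm. Gonzales, Pech, Perrin and Samokhin \cite{GPPS} proved that the moduli spaces of stable maps are irreducible of the expected dimension. They deduced a quantum-to-classical principle and a presentation of the quantum ring, and they pointed out that no closed quantum Pieri formula was available.

Theorem \ref{theo:qpieri} provides such a formula for all $m$ and $n$, for both families of special classes, and in equivariant quantum cohomology. It contains the rules of \cite{P1} and \cite{MS} as special cases. We index Schubert classes by words in three letters (see \ref{sec:schubert}) and multiply by a whole Chern polynomial at once. Each coefficient is then zero or a product of linear forms, obtained by reading two words from left to right (see \ref{sec:pieri}). This is in the spirit of the transfer matrices used in type $A$ by Gorbounov and Korff \cite{GK}. In \ref{sec:vanishing} we rule out curves of degree at least two, using \cite{GPPS} and the kernel and span method of Buch \cite{Bu}. The contribution of lines is computed in \ref{sec:lines} and \ref{sec:qpieri}.

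The rest of the paper draws non-equivariant consequences. It was observed in \cite{P1} that the Schubert basis is not self-dual. We show in \ref{sec:duality} that quantum multiplication by $c_m(\cS^*)$ sends it to the dual basis, up to powers of $q$. This leads to an integral presentation in \ref{sec:pres} and to a quantum Giambelli formula in \ref{sec:giambelli}. Finally, in \ref{sec:ss} we turn to the semisimplicity of the small quantum ring, which was known for $m=2$ \cite{P1}, for $\IG(3,7)$ \cite{GPPS}, and for $n\leq7$ by computations of Belmans reported in \cite{Ca}. Our criterion holds for all $m$ and $n$, but we are able to verify it only in the three ranges listed in the abstract.

\section{Classical cohomology}

We fix integers $2\leq m\leq n$ and set
\[
k:=n+1-m,\qquad N:=2n+2-m=m+2k .
\]
Let $(\ov V,\omega)$ be a complex symplectic space with ordered symplectic basis $v_0,\dots,v_n,v_n',\dots,v_0'$, where $\omega(v_i,v_j')=\delta_{ij}$, and let $V:=v_0^\perp$. The odd symplectic Grassmannian $X:=\IG(m,V)$ is a smooth Schubert variety in $\ov X:=\IG(m,\ov V)$ \cite{Mi}, namely the zero locus of $\cS\to\ov V/V$. We write $\ii:X\to\ov X$ for the inclusion and $Z:=\{\Sigma\in X\mid v_0\in\Sigma\}$ for the closed orbit of the odd symplectic group. The index of $X$ is $N$.

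Let $\TT$ be the diagonal torus of $\mathrm{Sp}(\ov V)$ and $\ep_i:=c_1^{\TT}(\C v_i)$. All classes are $\TT$-equivariant until the end of the proof of Theorem \ref{theo:qpieri}. For a vector bundle $E$ of rank $r$ we set $c_t(E):=\sum_pc_p(E)\,t^{r-p}$. On a variety of flags, we use the same letter for a subspace and for the corresponding bundle.

\subsection{Schubert varieties}
\label{sec:schubert}

For $0\leq i\leq n+1$, let $V_i$ be the symplectic space spanned by the $v_j$ and $v_j'$ with $j\geq i$. A word $w=w_i\cdots w_n$ in the letters $\pl,\ze,\mi$ defines the isotropic subspace
\[
\Sigma_w:=\langle v_j\mid w_j=\mi\rangle+\langle v_j'\mid w_j=\pl\rangle\subset V_i .
\]
The closure of its orbit under the upper triangular Borel subgroup is a Schubert variety, whose class we denote by $[w]$, or simply by $w$. These classes form a basis over $\Z[\ep_0,\dots,\ep_n,t]$ of
\[
\HH_i:=\bigoplus_r\mathrm H^*_\TT(\IG(r,V_i))[t].
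\]
In particular $\HH_{n+1}$ is spanned by the empty word. For a letter $x$, we extend $w\mapsto[xw]$ to a linear map $\HH_{i+1}\to\HH_i$.

The Schubert varieties of $X$ correspond to the words $w_0\cdots w_n$ with $m$ letters different from $\ze$ and with $w_0\neq\pl$. We use the same symbols for their classes in $X$ and in $\ov X$, so that $\ii_*$ becomes an inclusion.

We will also need the indexation of \cite{BKT1}. If the basis vectors of $\Sigma_w\in\ov X$ have positions $p_1<\dots<p_m$ in $[1,2n+2]$, set
\[
\lambda_j:=N+1-p_j+\#\{i<j\mid p_i+p_j>2n+3\}.
\]
This is a bijection onto the set $\ov{\mathcal P}$ of partitions in an $m\times N$ rectangle which are \emph{$k$-strict}, meaning that no part greater than $k$ is repeated. Write $\lambda^*:=(\lambda_2,\lambda_3,\dots)$. The words $\mi w$ correspond to the partitions $\lambda$ with $\lambda_1=N$, and then $\pl w$ corresponds to $\lambda^*$. Hence the Schubert classes $[\lambda]$ of $X$ are indexed by
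\[
\mathcal P:=\{\lambda\in\ov{\mathcal P}\mid\lambda_1=N\text{ or }\lambda_m\geq1\}.
\]
The class $[\lambda]$ is denoted by $\tau_{\lambda_1-1,\dots,\lambda_m-1}$ in \cite{P1}.

\subsection{Adding and removing a vector}

Let $F$ be the variety of isotropic flags $A\subset\Sigma\subset V_i$ of dimensions $r-1$ and $r$. Let $\rho$ and $\pi$ be its projections to $\IG(r-1,V_i)$ and $\IG(r,V_i)$, and let $x:=c_1((\Sigma/A)^*)$. Letting $r$ vary, we define operators on $\HH_i$ by
\[
\oa:=\rho_*\pi^*,\qquad\ob:=\pi_*\rho^*,\qquad\ob':=\pi_*\,x\,\rho^* .
\]
They are zero when the target Grassmannian is empty, and in particular on $\HH_{n+1}$.

\begin{lem}
\label{lem:ab}
For $w\in\HH_{i+1}$ we have
\begin{align*}
\oa[\pl w]&=[\pl\oa w],&\oa[\ze w]&=0,&\oa[\mi w]&=[\ze w],\\
\ob[\pl w]&=0,&\ob[\ze w]&=[\pl w],&\ob[\mi w]&=[\mi\ob w],
\end{align*}
and $\ob'[\mi w]=[\mi\ob'w]$. In particular $\ob\oa$ sends $[\mi w]$ to $[\pl w]$ and kills all other words.
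\end{lem}

\begin{proof}
Both projections are homogeneous fibrations. The pullback of a Schubert class is thus the class indexed by the maximal fixed point of the fiber. The pushforward of a Schubert class is the class of its image if the fixed point is minimal in its fiber, and is zero otherwise.

So $\oa$ removes the first basis vector of $\Sigma_u$, and the result is nonzero exactly when this vector is also the first basis vector of $A^\perp/A$, where $A$ is spanned by the remaining ones. This means that $\oa[\pl^j\mi w]=[\pl^j\ze w]$, and that $\oa$ kills the other words. Likewise $\ob$ adds the last basis vector of $\Sigma_u^\perp/\Sigma_u$, provided it comes after all those of $\Sigma_u$. So $\ob[\mi^j\ze w]=[\mi^j\pl w]$, and $\ob$ kills the other words. Finally, the flags with $v_i\in A$ form the variety $F$ of $V_{i+1}$, with the same class $x$. This gives the formula for $\ob'$.
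\end{proof}

\subsection{Pieri formulas}
\label{sec:pieri}

Let $\oC$ and $\oH$ be the operators of multiplication by $c_t(\cS^*)$ and $c_t(V_i/\cS)$ on $\HH_i$. Set
\[
\oT:=\ob\oa\oC+\oC\ob\oa,\qquad\oR:=\oa\oH\ob+\oH\ob\oa+\ob\oa\oH\qquad\text{on $\HH_i$ for $i\leq n$,}
\]
and $\oT=\oR=1$ on $\HH_{n+1}$. Two more operators will appear in the quantum corrections:
\[
\oU:=\oT-(t+\ep_0)\,\ob\oC\oa,\qquad\oL:=(\oR-1)/2t .
\]

\begin{prop}[Pieri table]
\label{prop:table}
Let $0\leq i\leq n$, $w\in\HH_{i+1}$, $\alpha:=t+\ep_i$ and $\beta:=t-\ep_i$. The operators act on $\HH_i$ as follows.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&[\pl w]&[\ze w]&[\mi w]\\ \hline
\oC&\alpha[\pl\oC w]+[\ze\ob\oC w]+[\mi\oT w]&[\ze\oC w]+[\mi\oC\oa w]&\beta[\mi\oC w]\\
\oC\oa&\alpha[\pl\oC\oa w]+[\ze\ob\oC\oa w]+[\mi\oT\oa w]&0&[\ze\oC w]+[\mi\oC\oa w]\\
\ob\oC&[\pl\ob\oC w]+[\mi\ob\oT w]&[\pl\oC w]+[\mi\ob\oC\oa w]&\beta[\mi\ob\oC w]\\
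\ob\oC\oa&[\pl\ob\oC\oa w]&0&[\pl\oC w]+[\mi\ob\oC\oa w]\\
\oT&[\pl\oT w]&[\pl\oC\oa w]&2t[\pl\oC w]+[\ze\ob\oC w]+[\mi\oT w]\\
\oT\oa&[\pl\oT\oa w]&0&[\pl\oC\oa w]\\
\ob\oT&0&0&[\pl\ob\oC w]+[\mi\ob\oT w]\\
\oU&[\pl\oU w]&[\pl\oC\oa w]&(t-\ep_0)[\pl\oC w]+[\ze\ob\oC w]+[\mi\oU w]\\ \hline
\oH&\alpha[\pl\oH w]+\alpha[\ze\oH\ob w]+[\mi\oR w]&\alpha\beta[\ze\oH w]+\beta[\mi\oa\oH w]&\beta[\mi\oH w]\\
\oH\ob&0&\alpha[\pl\oH w]+\alpha[\ze\oH\ob w]+[\mi\oR w]&\beta[\mi\oH\ob w]\\
\oa\oH&\alpha[\pl\oa\oH w]+[\ze\oR w]&\beta[\ze\oa\oH w]&\beta[\ze\oH w]\\
\oR&[\pl\oR w]&2t[\pl\oa\oH w]+[\ze\oR w]&2t[\pl\oH w]+2t[\ze\oH\ob w]+[\mi\oR w]\\
\oL&[\pl\oL w]&[\pl\oa\oH w]+[\ze\oL w]&[\pl\oH w]+[\ze\oH\ob w]+[\mi\oL w]
\end{array}
\]}
On the empty word, $\oC,\oT,\oU,\oH,\oR$ act by $1$ and the other operators act by $0$.
\end{prop}

\begin{rem}
\label{rem:read}
The table is a closed formula, because no first letter occurs twice in an entry. To find the coefficient of a word $u$ in $\mathsf Yw$, start in row $\mathsf Y$ and read both words from left to right. At position $i$, take the term beginning with $u_i$ in column $w_i$, record its factor, and move to the row of the operator in that term. The coefficient is zero if some term is missing or if the last operator kills the empty word. Otherwise it is the product of the recorded factors. Rows $\oC$ and $\oH$ are Pieri rules for symplectic Grassmannians. Other forms of them are found in \cite{PR,BKT1} and, equivariantly for the quotient bundle, in \cite{LR}.
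\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:table}]
Write $K:=\C v_i$ and $V':=V_{i+1}$.

\emph{Row $\oC$.} The map $w\mapsto[\mi w]$ is the pushforward along $\Sigma'\mapsto K\oplus\Sigma'$, which gives the third entry. The map $w\mapsto[\ze w]$ is given by the correspondence
\[
\{(\Sigma',\Sigma)\mid\Sigma'\in\IG(r,V'),\ \Sigma\text{ a hyperplane of }K\oplus\Sigma'\},
\]
since the part lying over the Schubert variety of $w$ maps birationally onto that of $\ze w$. The map $K\to(K\oplus\Sigma')/\Sigma$ vanishes on the divisor $E=\{K\subset\Sigma\}$. Writing $\Sigma=K\oplus A$ identifies $E$ with the variety $F$ of $V'$. The Whitney formula gives
\[
\beta\,\bigl(c_t(\Sigma^*)-c_t(\Sigma'^*)\bigr)=[E]\,c_t(\Sigma^*)=\beta\,j_*c_t(A^*),
\]
where $j$ is the inclusion of $E$. Cancelling $\beta$, we obtain the second entry.

For the first entry we compute $\ob'[\ze w]$. It is the pushforward of $x\cdot w$ from the variety of triples $(A',A,\Sigma)$, where $A'\in\IG(r-1,V')$, $A$ is a hyperplane of $K\oplus A'$, and $A\subset\Sigma\in\IG(r,V_i)$. Let $\mathcal L:=(K\oplus A')/A$, a line subbundle of $A^\perp/A$. The map $K\to\mathcal L$ and the pairing $\omega:\mathcal L\otimes\Sigma/A\to\mathcal O$ vanish on the reduced divisors
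\[
D_1=\{K\subset A\},\qquad D_2=\{\Sigma\subset(K\oplus A')^\perp\},
\]
so $x=\ep_i+[D_1]+[D_2]$. The first two summands contribute $\ep_i[\pl w]$ and $\ob[\mi\oa w]=[\mi\ob\oa w]$.

Assume that $A'$ is not Lagrangian. On the dense open subset of $D_2$ where $\Sigma\neq K\oplus A'$, we have $A=\Sigma\cap(K\oplus A')$, and $\Sigma+K+A'=K\oplus\Sigma'$ for a unique $\Sigma'\in\IG(r,V')$. So $D_2$ is birational to $\{(A',\Sigma',\Sigma)\mid A'\subset\Sigma',\ \Sigma\subset K\oplus\Sigma'\}$, and it contributes $[\ze\ob w]$. If $A'$ is Lagrangian, then $\Sigma=K\oplus A'$ on $D_2$ and $A$ varies in a $\mathbb P^{r-1}$. The contribution is then $0=[\ze\ob w]$, unless $V'=0$, in which case it is $[\mi]$. Therefore
\[
\ob'[\ze w]=\ep_i[\pl w]+[\ze\ob w]+[\mi\ob\oa w]\quad(i<n),\qquad\ob'[\ze]=\ep_n[\pl]+[\mi].
\]
By the projection formula, $\oC\ob=(t\ob+\ob')\oC$. For $i<n$ we deduce
\[
\oC[\pl w]=(t\ob+\ob')\bigl([\ze\oC w]+[\mi\oC\oa w]\bigr)=\alpha[\pl\oC w]+[\ze\ob\oC w]+[\mi\ob\oa\oC w]+[\mi\oC\ob\oa w],
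\]
and for $i=n$ we get $\oC[\pl]=\alpha[\pl]+[\mi]$.

\emph{Row $\oH$.} Let $\hat\oC$ be multiplication by $c_t(\cS)=(-1)^rc_{-t}(\cS^*)$, and define $\hat\oT$ from $\hat\oC$ as $\oT$ is defined from $\oC$. Row $\oC$ gives
\[
\hat\oC[\pl w]=\beta[\pl\hat\oC w]-[\ze\ob\hat\oC w]-[\mi\hat\oT w],\quad
\hat\oC[\ze w]=[\ze\hat\oC w]-[\mi\hat\oC\oa w],\quad
\hat\oC[\mi w]=\alpha[\mi\hat\oC w].
\]
The operator $\hat\oC$ is injective, and $\hat\oC\oH$ is the scalar $\chi_i:=\prod_{j\geq i}(t^2-\ep_j^2)$ on $\HH_i$. In particular $\hat\oC\oR=\hat\oC\oa\oH\ob+\hat\oT\oH$ on $\HH_{i+1}$. It follows that $\hat\oC$ sends the three entries of row $\oH$ to $\chi_i[\pl w]$, $\chi_i[\ze w]$ and $\chi_i[\mi w]$, which proves this row.

\emph{The other rows} are obtained by composing these two with Lemma \ref{lem:ab} and using $\alpha+\beta=2t$. For instance, the three summands of $\oR$ send $[\mi w]$ to $\beta[\ze\oH\ob w]$, $\oH[\pl w]$ and $\beta[\pl\oH w]$. For row $\ob\oC\oa$ one uses $\ob\oT\oa=0$, which follows from row $\oT\oa$. Row $\oR$ shows by descending induction on $i$ that $\oR-1$ is divisible by $2t$, and it then gives row $\oL$.
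\end{proof}

\section{Quantum cohomology}

We write $\star$ for the small quantum product of $X$, with $\deg q=N$. The special classes are the Chern classes of $\cS^*$, which has rank $m$, and of $\cQ=V/\cS$, which has rank $N-1$. Our main result is the following.

\begin{theo}[Equivariant quantum Pieri rule for $\IG(m,2n+1)$]
\label{theo:qpieri}
For all Schubert classes $[\ze w]$ and $[\mi w]$ of $X$, we have in $\QH^*_\TT(X)[t]$
\begin{align*}
c_t(\cS^*)\star[\ze w]&=[\ze\oC w]+[\mi\oC\oa w],\\
c_t(\cS^*)\star[\mi w]&=(t-\ep_0)[\mi\oC w]+q\,[\ze\ob\oC w]+q\,[\mi\oU w],\\
c_t(\cQ)\star[\ze w]&=(t+\ep_0)[\ze\oH w]+[\mi\oa\oH w]+q\,[\ze\oL w],\\
c_t(\cQ)\star[\mi w]&=[\mi\oH w]+q\,[\ze\oH\ob w]+q\,[\mi\oL w].
\end{align*}
The coefficient of any $q^d[u]$ in these products is therefore zero or a single product of factors $t\pm\ep_i$ and $2t$, given by Remark \ref{rem:read}. In particular every nonzero non-equivariant quantum Pieri coefficient is a power of $2$.
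\end{theo}

For example, in $\IG(3,7)$ with $\ep=0$, the point class $[\mi\mi\mi\ze]$ satisfies
\[
c_t(\cS^*)\star[\mi\mi\mi\ze]=t^3[\mi\mi\mi\ze]+qt^2\bigl([\ze\mi\mi\pl]+[\mi\pl\mi\ze]\bigr)+qt\bigl([\mi\ze\mi\pl]+[\mi\mi\pl\ze]\bigr)+q[\mi\mi\ze\pl].
\]
The theorem is proved in \ref{sec:qpieri}, after the study of the Gromov--Witten invariants $I_d$ in \ref{sec:vanishing} and \ref{sec:lines}.

\subsection{Vanishing of the invariants of degree at least two}
\label{sec:vanishing}

\begin{prop}
\label{prop:vanishing}
If $d\geq2$ and $\gamma$ is a special class, then $I_d(\gamma_1,\gamma_2,\gamma)=0$ for all $\gamma_1,\gamma_2\in\mathrm H^*_\TT(X)$.
\end{prop}

\begin{proof}
By \cite[Introduction and \S2]{GPPS}, the space $M=\ov{\mathcal M}_{0,3}(X,d)$ is irreducible of the expected dimension $\dim X+dN$. Its virtual class is thus a multiple of the class of the underlying variety. A general $f\in M$ has source $\mathbb P^1$, and the images $\Sigma_1,\Sigma_2,\Sigma_3$ of its marked points lie outside $Z$. Let $A$ and $B$ be the intersection and the sum of all the subspaces $f(p)$, and write $\dim A=m-r$ and $\dim B=m+s$. We have $r,s\leq d$ by \cite[Lem.~1]{Bu}. We replace $M$ by the closure of the graph of $f\mapsto(A,B)$, so that $A$ and $B$ become equivariant vector bundles.

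Let $M_A$ be the image of $f\mapsto(A,\Sigma_1,\Sigma_2)$. For general $f$ we have $v_0\notin A$, so the quotient $A^\perp/A$, taken in $V$, is an odd symplectic space of dimension $2n+1-2(m-r)$. Choosing $\Sigma_1$, then $A$, then $\Sigma_2$, we find
\[
\dim M_A\leq\dim X+r(m-r)+r(2n+1-2m+r)-\tbinom r2=\dim X+r(N-1)-\tbinom r2 .
\]
Hence $\dim M-\dim M_A-r\geq(d-r)N+\binom r2>0$, and every equivariant class of degree at most $r$ on $M$ pushes forward to zero on $M_A$. Since $c_t(\Sigma_3^*)=c_t(A^*)\,c_t((\Sigma_3/A)^*)$ and $\Sigma_3/A$ has rank $r$, the projection formula settles the case of $\cS^*$.

Now let $M_B$ be the image of $f\mapsto(B,\Sigma_1,\Sigma_2)$, and let $m-l$ be the generic dimension of $\Sigma_1\cap\Sigma_2$, so that $l\leq s$. We count the pairs $(\Sigma_1,\Sigma_2)$ as above and then choose $B\supset\Sigma_1+\Sigma_2$. This gives
\[
\dim M_B\leq\dim X+l(N-1)-\tbinom l2+(s-l)(N-1-s).
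\]
So $\dim M-\dim M_B-s\geq(d-s)N+\binom l2+s(s-l)>0$. We conclude in the same way from $c_t(V/\Sigma_3)=c_t(V/B)\,c_t(B/\Sigma_3)$.
\end{proof}

\subsection{Computation of the invariants of degree one}
\label{sec:lines}

The lines of $\ov X$ are the pencils $\{A\subset\Sigma\subset B\}$, where $\dim A=m-1$, $\dim B=m+1$ and $B\subset A^\perp$. They form a Grassmann bundle over $\IG(m-1,\ov V)$. The lines of $X$ form the zero scheme of $B\to\ov V/V$. This scheme is smooth of codimension $m+1$, because $\ov V^*$ generates $B^*$ and all nonzero linear forms are equivalent under $\mathrm{Sp}(\ov V)$. So, as in \cite[\S2.1]{P1}, $\ov{\mathcal M}_{0,3}(X,1)$ is smooth of the expected dimension and maps birationally onto the variety of lines with three points.

Let $\ov M$ be the variety of lines of $\ov X$ with two points, that is, of quadruples $(A,\Sigma_1,\Sigma_2,B)$. Set
\[
x_j:=c_1((\Sigma_j/A)^*),\qquad y_j:=c_1((B/\Sigma_j)^*).
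\]
A class $\varphi$ on $\ov M$ defines the operator $\langle\varphi\rangle:\gamma\mapsto ev_{2*}(\varphi\cdot ev_1^*\gamma)$ on the cohomology of $\ov X$.

The divisor $\Delta=\{\Sigma_1=\Sigma_2\}$ is the zero locus of $\Sigma_2/A\to B/\Sigma_1$, so its class is $x_2-y_1$. It is a tower of projective bundles $\Delta\xrightarrow{g}F\xrightarrow{\pi}\ov X$, where $g$ forgets $B$ and has fiber $\mathbb P^{2k}$. On a projective bundle, the Chern polynomial of the tautological quotient pushes forward to $1$. Since $\ov V/A^\perp\cong A^*$, this gives
\begin{equation}
\label{eq:push}
g_*c_t(\ov V/B)=c_t(A^*),\qquad\pi_*c_t(A^*)=1 .
\end{equation}

\begin{lem}
\label{lem:lines}
We have
\[
\langle1\rangle=\ob\oa,\qquad\langle c_t(A^*)\rangle=\ob\oC\oa,\qquad\langle y_1c_t(A^*)\rangle=\ob'\oC\oa,\qquad\langle c_t(\ov V/B)\rangle=\oL .
\]
\end{lem}

\begin{proof}
Forgetting $B$ maps $\ov M$ birationally onto the fiber square of $\rho:F\to\IG(m-1,\ov V)$, which gives the first two formulas. This map contracts $\Delta$, so we may replace $y_1$ by $x_2$, and we obtain the third.

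Let $\varphi:=c_t(\ov V/B)$. As $(t-y_j)\varphi=c_t(\ov V/\Sigma_j)$, we have $\langle(t-y_1)\varphi\rangle=\ob\oa\oH$ and $\langle(t-y_2)\varphi\rangle=\oH\ob\oa$. The locus where $B$ is isotropic is a reduced divisor of class $c_1((B/A)^*)=x_2+y_2$. Forgetting $A$ maps it birationally onto $\{(\Sigma_1,\Sigma_2,B)\mid\Sigma_1,\Sigma_2\subset B\in\IG(m+1,\ov V)\}$, so $\langle(x_2+y_2)\varphi\rangle=\oa\oH\ob$. Adding these three equalities, we get
\[
\oR=2t\langle\varphi\rangle+\langle[\Delta]\varphi\rangle ,
\]
and the last operator is the identity by \eqref{eq:push}.
\end{proof}

\subsection{Quantum Pieri rule}
\label{sec:qpieri}

\begin{proof}[Proof of Theorem \ref{theo:qpieri}]
The classical terms follow from rows $\oC$ and $\oH$, the projection formula, and the equality $\ii^*c_t(\ov V/\cS)=(t-\ep_0)c_t(\cQ)$. By Proposition \ref{prop:vanishing}, it remains to find the coefficients $\Gamma_\cS(u)$ and $\Gamma_\cQ(u)$ of $q$ in $c_t(\cS^*)\star[u]$ and $c_t(\cQ)\star[u]$.

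Integrating $c_t(\Sigma_3^*)$ and $c_t(V/\Sigma_3)$ over the third point of a line gives $c_t(A^*)$ and $c_t(V/B)$. The two-pointed lines of $X$ form the divisor in $ev_1^{-1}(X)\subset\ov M$ on which $B/\Sigma_1\to\ov V/V$ vanishes. Its class is $y_1-\ep_0$, and $ev_1$ is smooth. By Lemma \ref{lem:lines},
\[
\ii_*\Gamma_\cS(u)=\langle(y_1-\ep_0)c_t(A^*)\rangle[u]=(\ob'-\ep_0\ob)\oC\oa[u].
\]
This vanishes for $u=\ze w$. For $u=\mi w$ we have $\oC\oa[u]=[\ze\oC w]+[\mi\oC\oa w]$. The formulas for $\ob'$ in Section 1 and the identity $\ob'\oC=\oC\ob-t\,\ob\oC$ then give
\[
\ii_*\Gamma_\cS(u)=[\ze\ob\oC w]+[\mi\ob\oa\oC w]+[\mi\oC\ob\oa w]-(t+\ep_0)[\mi\ob\oC\oa w]=[\ze\ob\oC w]+[\mi\oU w].
\]
Similarly, writing $y_1-\ep_0=(t-\ep_0)-(t-y_1)$, we get
\[
(t-\ep_0)\,\ii_*\Gamma_\cQ(u)=\langle(y_1-\ep_0)c_t(\ov V/B)\rangle[u]=(t-\ep_0)\oL[u]-\ob\oa\oH[u].
\]
The left side contains no word beginning with $\pl$, whereas $\ob\oa\oH[u]$ contains only such words. So $\Gamma_\cQ(u)$ is obtained from $\oL[u]$ by deleting the words beginning with $\pl$. Row $\oL$ now gives the result.
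\end{proof}

From now on we set $\ep=0$, and we write $e_p:=c_p(\cS^*)$ and $c_p:=c_p(\cQ)$ for $p<N$. Let $\sigma_\lambda$ be the Schubert classes of $\ov X$. The classes $\sigma_p$ generate $\mathrm H^*(\ov X,\Z)$ \cite[Thm.~1.2]{BKT1}, and $\ii^*$ is surjective since $X$ is a union of Schubert cells. So each family of special classes generates $\QH^*(X,\Z)$ over $\Z[q]$.

We restate the rule for $\cQ$ in terms of partitions. The stable cohomology ring
\[
\mathbb H:=\Z[\sigma_1,\sigma_2,\dots]\Big/\Bigl(\sigma_r^2+2\sum_{i=1}^r(-1)^i\sigma_{r+i}\sigma_{r-i}\ ;\ r>k\Bigr)
\]
has a Schubert basis $(\sigma_\lambda)$ indexed by all $k$-strict partitions \cite[\S1.3]{BKT2}. Write $\sigma_p\sigma_\lambda=\sum_{|\nu|=|\lambda|+p}\kappa_\lambda^\nu\sigma_\nu$ in $\mathbb H$. By \cite[Thm.~1.1]{BKT1}, $\kappa_\lambda^\nu$ is an explicit power of $2$ if $\lambda\to\nu$ in the sense of \cite[Def.~1.3]{BKT1}, and is zero otherwise. In particular $\kappa_\lambda^\nu\neq0$ implies $\nu^*\subset\lambda$, and $\kappa_{\nu^*}^\nu=1$. By \cite[Thm.~1.4]{BKT1}, for $1\leq p\leq N$ the coefficient of $q$ in the quantum product of $\sigma_p$ and $\sigma_\lambda$ on $\ov X$ is
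\[
\oL_p\sigma_\lambda=\frac12\sum_{|\nu|=|\lambda|+p,\ \nu_1=N+1}\kappa_\lambda^\nu\,\sigma_{\nu^*}.
\]
Lemma \ref{lem:lines} says that $\oL=\sum_p\oL_pt^{N-p}$ on $\ov X$, so the description of $\Gamma_\cQ$ above gives the

\begin{cor}
\label{cor:partitions}
For $\lambda\in\mathcal P$ and $1\leq p<N$,
\[
c_p\star[\lambda]=\sum_{\substack{\mu\in\mathcal P\\|\mu|=|\lambda|+p}}\kappa_\lambda^\mu\,[\mu]\;+\;\frac q2\sum_{\substack{\nu_1=N+1,\ \nu^*\in\mathcal P\\|\nu|=|\lambda|+p+1}}\kappa_\lambda^\nu\,[\nu^*].
\]
\end{cor}

\subsection{Poincar\'e duality}
\label{sec:duality}

Set $\theta_\lambda:=\ii^*\sigma_\lambda$ for $\lambda\in\ov{\mathcal P}$. Poincar\'e duality on $\ov X$ exchanges the letters $\pl$ and $\mi$. By the projection formula, $\theta_\lambda=0$ when $\lambda_1=N$, and the classes $\theta_\lambda$ with $\lambda_1<N$ form the basis dual to the Schubert basis of $X$.

\begin{prop}
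\label{prop:duality}
For $\lambda\in\mathcal P$,
\[
e_m\star[\lambda]=\begin{cases}\theta_\lambda&\text{if $\lambda_1<N$,}\\ q\,\theta_{\lambda^*}&\text{if $\lambda_1=N$.}\end{cases}
\]
In particular $e_m\star[Z]=q$.
\end{prop}

\begin{proof}
Set $t=0$. Then $\oC=\ii_*\ii^*$ on $\ov X$, and $\oU=\oT$. Comparing Theorem \ref{theo:qpieri} with row $\oC$, we get $e_m\star[\ze w]=\ii^*[\ze w]$ and $e_m\star[\mi w]=q\,\ii^*[\pl w]$. The closed orbit corresponds to $\lambda=(N)$.
\end{proof}

This is the behavior one expects of a Seidel element \cite{Se}, here for the circle action that rescales $v_0$.

\subsection{Quantum presentation}
\label{sec:pres}

Consider the polynomials
\[
P(t):=c_t(\cS)=t^m-e_1t^{m-1}+\dots+(-1)^me_m,\qquad W(t):=2t\,c_t(\cQ)+q
\]
with coefficients in the quantum ring. For any polynomial $f$ we write $\ov f(t):=f(-t)$.

\begin{lem}
\label{lem:relations}
There is an even polynomial $J=t^{2k}+z_1t^{2k-2}+\dots+z_k$ such that, in $\QH^*(X,\Z)[t]$,
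\begin{align}
PW&=2t^{2n+2}+q\ov P,\label{eq:PW}\\
W\ov W&=q^2+4(-1)^mt^{2n+2}J,\label{eq:WW}\\
(-1)^mP\ov PJ&=t^{2n+2}+q\,(P+\ov P)/2.\label{eq:PPJ}
\end{align}
Moreover $z_k=[Z]=\sum_{j=0}^{2k}(-1)^jc_jc_{2k-j}$.
\end{lem}

\begin{proof}
The coefficient of $q$ in $c_s(\cS^*)\star c_t(\cQ)$ is the pushforward of $c_s(A^*)c_t(V/B)$ from the universal line of $X$. The latter is a divisor of class $y_1$ in the restriction of $\Delta$ to $X$. On it $c_t(\ov V/B)=t\,c_t(V/B)$. On $\Delta$ we have $y_1c_t(\ov V/B)=t\,c_t(\ov V/B)-c_t(\ov V/\Sigma_1)$, and $g_*$ kills the last term. By \eqref{eq:push}, the coefficient equals
\[
\pi_*\bigl(c_s(A^*)c_t(A^*)\bigr)=\pi_*\frac{c_s(\cS^*)c_t(A^*)-c_t(\cS^*)c_s(A^*)}{s-t}=\frac{c_s(\cS^*)-c_t(\cS^*)}{s-t}.
\]
For $s=-t$ we obtain $P\star c_t(\cQ)=t^{2n+1}-q(P-\ov P)/2t$, which is \eqref{eq:PW}.

Multiplying \eqref{eq:PW} by its conjugate gives
\[
P\ov P\,(W\ov W-q^2)=4t^{2n+2}\bigl(t^{2n+2}+q(P+\ov P)/2\bigr).
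\]
By Proposition \ref{prop:duality}, $P(0)$ is not a zero divisor. So $t^{2n+2}$ divides $W\ov W-q^2$, which is also divisible by $4$ by the definition of $W$. This proves \eqref{eq:WW} and \eqref{eq:PPJ}. The constant term of \eqref{eq:PPJ} gives $e_mz_k=q$, hence $z_k=[Z]$. The last expression is read off from \eqref{eq:WW}.
\end{proof}

A presentation over $\C$ in terms of the classes $c_p$ is given in \cite[Thm.~5.17]{GPPS}. We will use the following integral variant.

\begin{prop}
\label{prop:pres}
The ring $\QH^*(X,\Z)$ is generated by $e_1,\dots,e_m,z_1,\dots,z_k$ and $q$. The relations are $e_mz_k=q$ and the coefficients of $t^2,t^4,\dots,t^{2n}$ in \eqref{eq:PPJ}.
\end{prop}

\begin{proof}
The graded ring so presented surjects onto $\QH^*(X,\Z)$. For $q=0$ the $n+1$ relations imply $(-1)^mP\ov PJ=t^{2n+2}$, so over any field their only common zero is the origin. They thus form a regular sequence over every field. The quotient at $q=0$ is then a free $\Z$-module, whose rank is the product of the degrees of the relations divided by that of the generators:
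\[
\frac{2^nn!\,N}{m!\,2^kk!}=2^m\binom nm+2^{m-1}\binom n{m-1}.
\]
This is the number of Schubert classes of $X$. By the graded Nakayama lemma, the ring is spanned over $\Z[q]$ by that many elements, so the surjection is an isomorphism.
\end{proof}

\subsection{Quantum Giambelli formula}
\label{sec:giambelli}

Set $c_N:=q/2$, and $c_p:=0$ for $p<0$ or $p>N$. For an integer sequence $a$, let $c_a:=c_{a_1}\star c_{a_2}\star\cdots$. The raising operator $R_{ij}$ adds $1$ to $a_i$ and subtracts $1$ from $a_j$. Following \cite{BKT2}, define
\[
\Theta_\lambda:=\prod_{i<j}(1-R_{ij})\prod_{\substack{i<j\\\lambda_i+\lambda_j>2k+j-i}}(1+R_{ij})^{-1}\;c_\lambda .
\]

\begin{theo}[Quantum Giambelli formula]
\label{theo:giambelli}
If $\lambda\in\ov{\mathcal P}$ and $\lambda_1<N$, then $\theta_\lambda=\Theta_\lambda$. Consequently, for $\lambda\in\mathcal P$,
\[
[\lambda]=\begin{cases}q^{-1}\,z_k\star\Theta_\lambda&\text{if $\lambda_1<N$,}\\ z_k\star\Theta_{\lambda^*}&\text{if $\lambda_1=N$.}\end{cases}
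\]
\end{theo}

\begin{proof}
We adapt the argument of \cite{BKT2} for the symplectic case. We need three facts about $\mathbb H$ \cite[Cor.~1, Prop.~3 and Lem.~1]{BKT2}.
\begin{enumerate}
\item For $\lambda\in\ov{\mathcal P}$, the polynomial defining $\Theta_\lambda$ involves only indices $p<2N$, and it evaluates to $\sigma_\lambda$ when each $c_p$ is replaced by $\sigma_p$.
\item For nonempty $\lambda\in\ov{\mathcal P}$, the class $\sigma_\lambda$ is a linear combination of products $\sigma_p\sigma_\mu$ with $\lambda_1\leq p<2N$ and $\mu\subset\lambda^*$.
\item If $\mu$ and $\nu$ are $k$-strict and $\nu_1>\max(\mu_1,\ell(\mu)+2k)$, then $\kappa_\mu^\nu=\kappa_\mu^{(\nu_1+1,\nu^*)}$.
\end{enumerate}

By \eqref{eq:WW}, the classes $c_p$ satisfy the relations of $\mathbb H$ with $k<r<N$. Each relation with $r\geq N$ can be solved for $\sigma_{2r}$. So there is a ring homomorphism $\Phi:\mathbb H\to\QH^*(X,\mathbb Q)$ with $\Phi(\sigma_p)=c_p$ for $p<2N$. By the first fact, $\Phi(\sigma_\lambda)=\Theta_\lambda$ for $\lambda\in\ov{\mathcal P}$.

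On the span of the $\sigma_\nu$ with $\ell(\nu)\leq m$, define a linear map $\Psi$ by
\[
\Psi(\sigma_\nu)=\theta_\nu\ \text{ if }\nu_1<N,\qquad\Psi(\sigma_\nu)=\tfrac q2\,\theta_{\nu^*}\ \text{ if }\nu_1=N,\qquad\Psi(\sigma_\nu)=0\ \text{ if }\nu_1>N.
\]
We claim that
\begin{equation}
\label{eq:claim}
c_p\star\theta_\mu=\Psi(\sigma_p\sigma_\mu)\qquad\text{if }\ell(\mu)<m,\ \mu_1<N\text{ and }1\leq p<2N .
\end{equation}
Every $\sigma_\nu$ in $\sigma_p\sigma_\mu$ has $\nu^*\subset\mu$. Hence $\nu_1\geq p$, with equality only for $\nu=(p,\mu)$, whose coefficient is $1$. This proves \eqref{eq:claim} for $p\geq N$.

Now let $p<N$. The class $\sigma_\mu$ is orthogonal to all words beginning with $\pl$, which are the words deleted in Corollary \ref{cor:partitions}. Quantum multiplication operators are self-adjoint on $X$ and on $\ov X$. Transposing the corollary therefore gives
\[
c_p\star\theta_\mu=\ii^*(\sigma_p\sigma_\mu)+q\,\ii^*(\oL_{p+1}\sigma_\mu).
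\]
The first summand accounts for the terms of $\Psi(\sigma_p\sigma_\mu)$ with $\nu_1<N$. The second accounts for those with $\nu_1=N$, by the third fact, which applies because $\mu_1<N$ and $\ell(\mu)+2k<N$. This proves \eqref{eq:claim}.

By induction on $\ell(\lambda)$, the second fact and \eqref{eq:claim} give $\Phi(\sigma_\lambda)=\Psi(\sigma_\lambda)=\theta_\lambda$ when $\lambda_1<N$. The formula for $[\lambda]$ follows by multiplying Proposition \ref{prop:duality} by $z_k$.
\end{proof}

\subsection{Semisimplicity}
\label{sec:ss}

Let $\mathcal A:=\QH^*(X,\C)/(q-1)$. The derivation of \eqref{eq:PPJ} and of $e_mz_k=q$ from \eqref{eq:PW} works in any $\C$-algebra in which $P(0)$ is invertible. By Proposition \ref{prop:pres}, $\mathrm{Spec}\,\mathcal A$ is therefore the scheme of monic polynomials $P$ of degree $m$, with $P(0)$ invertible, that divide $2t^{2n+2}+\ov P$. At a complex point, the roots $x_1,\dots,x_m$ of $P$ satisfy
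\begin{equation}
\label{eq:bethe}
x_i^{2n+1}=(-1)^{m-1}\prod_{j\neq i}(x_i+x_j).
\end{equation}
The $e_p$ and $z_j$ take algebraic integer values, and $e_mz_k=1$. So all the $x_i$ and all the $x_i+x_j$ with $i\neq j$ are algebraic units. It follows that $P$ and $\ov P$ are coprime, and that $P$ has simple roots since $2$ is not a unit. Applying \eqref{eq:bethe} to the largest root also gives $|x_i|\leq2^{m/N}$ for all $i$.

\begin{prop}
\label{prop:criterion}
A point $P$ of $\mathrm{Spec}\,\mathcal A$ is non-reduced if and only if the polynomial
\[
G:=(2n+2)P-tP'=\sum_{i=0}^m(-1)^i(N+i)\,e_i\,t^{m-i}
\]
has two opposite roots $\pm t_0$. In that case there exist $i\neq j$ such that
\begin{equation}
\label{eq:close}
|x_i+x_j|\leq\delta\max(|x_i|,|x_j|),\qquad\text{where }\delta:=\frac{2m}{2N+m}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:PW}, the tangent vectors at $P$ are the polynomials $Y$ of degree less than $m$ with $\ov Y\equiv YW\pmod P$. Applying $2n+2-t\frac d{dt}$ to \eqref{eq:PW} gives $\ov G\equiv GW\pmod P$. So for a tangent vector $Y$, the odd polynomial $G\ov Y-\ov GY$ is divisible by $P$, hence by $P\ov P$. Its degree is less than $2m$, so it vanishes. If $G$ and $\ov G$ are coprime, then $G$ divides $Y$ and $Y=0$. Conversely, suppose that $G(\pm t_0)=0$. Then $t_0\neq0$, and $P(\pm t_0)\neq0$ because $P$ has simple roots. So $G/(t^2-t_0^2)$ is a nonzero tangent vector.

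The equation $G(t_0)=0$ reads $\sum_ix_i/(t_0-x_i)=N$, so some term has real part at least $N/m$. With $r:=m/2N$, this means $|t_0-(1+r)x_i|\leq r|x_i|$. In the same way $|t_0+(1+r)x_j|\leq r|x_j|$ for some $j$. Hence $(1+r)|x_i+x_j|\leq r(|x_i|+|x_j|)$, which forces $i\neq j$ and gives \eqref{eq:close}.
\end{proof}

\begin{theo}
\label{theo:ss}
The small quantum cohomology of $\IG(m,2n+1)$ at $q\neq0$ is semisimple if $m\leq4$, if $m=n$, or if $n\geq m^5/15$.
\end{theo}

\begin{proof}
By homogeneity we may take $q=1$. Suppose that $P$ is a non-reduced point. Then so are all its Galois conjugates.

\emph{The case $m=n$.} Here $N=n+2$ and $J=t^2+z_1$, where $z_1=e_1^2-2e_2$ is a unit. With $f:=P/t^{2n+2}$, relation \eqref{eq:PPJ} becomes $(-1)^mt^{2n+2}Jf\ov f=1+(f+\ov f)/2$. The derivatives of $f$ and $\ov f$ vanish at $t_0$, while $f\ov f$ does not. So the derivative of $t^{2n+2}J$ vanishes at $t_0$, and $Nt^2+(N-1)z_1$ divides $G$. The coefficients of this divisor generate the unit ideal. By Gauss's lemma the quotient has algebraic integer coefficients, and comparing the coefficients of $t^{m-1}$ shows that $e_1/N$ is an algebraic integer.

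By Theorem \ref{theo:qpieri}, $e_1\star[u]$ is the sum of the words obtained from $u$ by one of the following substitutions, where $j\geq0$:
\begin{gather*}
\pl\mi\to2\,\mi\pl,\qquad\text{final }\pl\to\mi,\qquad\text{initial }\mi\mi\to q\,\mi\pl,\\
\ze\pl^j\mi\to\mi\pl^j\ze,\qquad\pl\mi^j\ze\to\ze\mi^j\pl,\qquad\text{initial }\mi\mi^j\ze\to q\,\ze\mi^j\pl .
\end{gather*}
The word $u=u_0\cdots u_n$ has exactly one letter $\ze$. The coefficients coming from the first line add up to at most the number of letters different from $\ze$ among $u_1,\dots,u_n$. This number is $n$ if $u_0=\ze$, and $n-1$ otherwise. The second line contributes at most $1$ if $u_0=\ze$, and at most $2$ otherwise. So every eigenvalue of $e_1$ has modulus at most $n+1<N$. All conjugates of $e_1/N$ then have modulus less than $1$, hence $e_1=0$. But then $z_1=-2e_2$ is not a unit.

\emph{The case $m\leq4$.} Let $s$ be the unit $\prod_{i<j}(x_i+x_j)$, and $g_i:=(N+i)e_i$. The even and odd parts of $G$ both vanish at $t_0$. For $m=2$ this gives $s=0$. For $m=3$ it gives $g_1g_2=g_0g_3$. As $s=e_1e_2-e_3$, this reads $(N+1)(N+2)s=-2e_3$, which is impossible for units $s$ and $e_3$.

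For $m=4$ we may assume $n\geq5$, so $N\geq8$. We get $g_1g_2g_3=g_0g_3^2+g_1^2g_4$. As $s=e_1e_2e_3-e_3^2-e_1^2e_4$, this reads
\[
(N+1)(N+2)(N+3)\,s+2(N+3)e_3^2+2(N+1)e_1^2e_4=0 .
\]
Passing to a conjugate, we may assume $|s|\geq1$. Let $\mu:=\max|x_i|$. By \eqref{eq:close} we may assume $|x_1+x_2|\leq0.4\,\mu$. Then $|e_1|\leq2.4\,\mu$, $|e_3|\leq2.4\,\mu^3$, and $|(x_l+x_1)(x_l+x_2)|\leq2.4\,\mu^2$ for $l=3,4$. So \eqref{eq:bethe} gives $\mu^N\leq4.8$, whence $\mu^6<4$. We obtain $99\leq(N+1)(N+3)\leq4\,(2.4)^2\mu^6<93$, a contradiction.

\emph{The case $m\geq5$ and $n\geq m^5/15$.} We use a Vandermonde determinant, a standard device in the study of numbers of small height (compare \cite{Bi}). Set
\[
L:=\tbinom m2,\qquad\ell:=\tbinom L2,\qquad\mu:=2^{m/N},\qquad\eta:=\frac{mL(L+1)}{3N}.
\]
Since $4mL(L+1)=m^5-m^2(2m^2-3m+2)$ and $N\geq2m^5/15-m$, we have $\eta\leq5/8$, so $\eta2^\eta<1$. The polynomial
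\[
D(x,y):=\prod_{a=1}^{L-1}\bigl(x^a-(-y)^a\bigr)^{L-a}
\]
has $\ell$ factors and is homogeneous of degree $\ell(L+1)/3$. For $|x|=|y|=1$, its modulus is that of the Vandermonde determinant of $1,-y/x,\dots,(-y/x)^{L-1}$. Hadamard's inequality and the maximum principle give
\[
|D(x_i,x_j)|\leq L^{L/2}\mu^{\ell(L+1)/3}
\]
for every pair. For a pair satisfying \eqref{eq:close}, we have $|x_i^a-(-x_j)^a|\leq a\delta\mu^a$. As $\delta<m/N$, the inequality of arithmetic and geometric means gives
\[
|D(x_i,x_j)|\leq\Bigl(\frac{m(L+1)}{3N}\Bigr)^{\ell}\mu^{\ell(L+1)/3}.
\]
For such a pair $D(x_i,x_j)\neq0$. Indeed $-x_j/x_i\neq1$, and any other root of unity of order less than $L$ lies at distance at least $4/L>\delta$ from $1$.

Let $\Pi$ be the product of all nonzero values $D(x_i,x_j)$ with $i<j$. It is a nonzero algebraic integer. We apply the second bound to one factor and the first to the others, of which there are at most $L-1$. This gives $|\Pi|\leq(\eta2^\eta)^\ell<1$. The same holds for every conjugate of $\Pi$, which is impossible.
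\end{proof}

We expect the conclusion of Theorem \ref{theo:ss} to hold for all $m$ and $n$. In the range $5\leq m<n<m^5/15$, however, we have not been able to exclude the opposite roots of Proposition \ref{prop:criterion}.

\end{document}
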